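\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[text={6.3in,8.6in},centering]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Smoothing effects via a rising level]{Smoothing effects for reaction-diffusion equations\\ on manifolds: a short proof via a rising level}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 35K57. Secondary: 35B45, 35K65, 58J35.}
\keywords{Porous medium equation with reaction. Riemannian manifolds. Global existence. Smoothing effects.}

\begin{abstract}
Grillo, Meglioli and Punzo proved that the equation $u_t=\Delta u^m+u^p$, with $1<p<m$, has a global solution for every nonnegative $L^m$ datum on manifolds supporting the Sobolev and Poincar\'e inequalities, and that this solution obeys an $L^m$--$L^\infty$ smoothing estimate. We give a short proof of their theorem based on one energy inequality for $(u-k(t))_+$. The level $k=0$ gives the $L^q$ bounds. A level rising linearly in time forces $(u-k(t))_+$ to vanish in finite time, and this gives the $L^\infty$ bound. No Aronson--B\'enilan inequality, elliptic estimate or iteration is needed. The same proof covers data in $L^q$ for any $q\in(1,\infty)$, which answers, for existence and smoothing, a question raised by those authors.
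\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a complete, connected, noncompact Riemannian manifold of dimension $N\ge3$, with Riemannian measure $\mu$ and Laplace--Beltrami operator $\Delta$. For $1<p<m$ and $u_0\ge0$ we study the problem
\begin{equation}\label{problem}
\begin{cases}
u_t=\Delta u^m+u^p&\text{in } M\times(0,T),\\
u=u_0&\text{in } M\times\{0\}.
\end{cases}
\end{equation}
Write $\|\cdot\|_q$ for the $L^q$ norm and $2^*=\frac{2N}{N-2}$. Our only further hypothesis on $M$ is that, for some $C_P,C_S>0$ and all $w\in C_c^\infty(M)$,
\begin{align}
\text{(Poincar\'e inequality)}\qquad C_P\|w\|_2&\le\|\nabla w\|_2,\label{P}\\
\text{(Sobolev inequality)}\qquad C_S\|w\|_{2^*}&\le\|\nabla w\|_2.\label{S}
\end{align}
Both hold on hyperbolic space and, more generally, on Cartan--Hadamard manifolds whose sectional curvatures are bounded above by a negative constant.

In $\mathbb R^N$, where \eqref{P} fails, nontrivial solutions blow up in finite time in this range of exponents \cite{SGKM}. Negative curvature changes the picture. Using barriers, Grillo, Muratori and Punzo \cite{GMuP} obtained global solutions for compactly supported data and $p\le\frac{m+1}2$ under curvature bounds. Grillo, Meglioli and Punzo \cite[Theorem 2.2]{GMP} then showed that \eqref{P} and \eqref{S} suffice for all $p\in(1,m)$ and all data in $L^m(M)$, and they bounded $\|u(t)\|_\infty$ in terms of $\|u_0\|_m$.

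The proof in \cite{GMP} develops ideas of Sacks \cite{Sacks}. An Aronson--B\'enilan inequality makes $u^m(t)$ a subsolution of an elliptic problem, and a Stampacchia-type estimate independent of the volume of the domain is proved for that problem. The resulting powers of $\|u(t)\|_\infty$ are reabsorbed, and several auxiliary exponents are sent to infinity. The solution is then built by three successive limits.

The later papers \cite{GMP2,GMP3,MOP} treat small data when the reaction exponent exceeds that of the diffusion. They rely on the same elliptic scheme or on De Giorgi--Moser iteration. For the equation without reaction, smoothing can also be derived from logarithmic Sobolev inequalities with a time-dependent exponent \cite{BG}, or from Green function bounds and time monotonicity \cite{BE}.

\subsection{Qualitative statement of the main result}
We prove \cite[Theorem 2.2]{GMP} in full without any of these tools. The idea is to subtract from $u$ a level that increases with time. Where it is positive, $v=(u-k(t))_+$ satisfies
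\[
v_t=\Delta u^m+u^p-k'(t).
\]
Thus $k'$ acts as an absorption term which does not weaken as $v\to0$. If $k'$ is large compared with $k^p$, then by \eqref{P} and \eqref{S} the integral $y=\int v^q\,d\mu$ satisfies
\[
y'\le cy-\Lambda y^{1-\theta},\qquad 0<\theta<1,
\]
with $\Lambda$ proportional to a positive power of $k'$. For large $\Lambda$ this drives $y$ to zero, and $y(t)=0$ means $u(t)\le k(t)$. The outcome is the following.
\begin{itemize}
\item One energy inequality gives both the $L^q$ bounds and the smoothing estimate, with the exponents of \cite{GMP}. It is applied only to classical solutions, and a single passage to the limit produces the solution of \eqref{problem}.
\item The exponent $q=m$ plays no special role. Existence and smoothing hold for data in any $L^q(M)$ with $1<q<\infty$, as asked in \cite[Section 1.3]{GMP}.
\end{itemize}

The ingredients have precedents. Controlling the reaction by \eqref{P} and Young's inequality is the idea of \cite[Lemma 4.1]{GMP}. Truncations go back to De Giorgi and Stampacchia, and time-dependent levels are used inside De Giorgi's iteration to absorb nonlocal tails in \cite{KW,CN}. Deducing finite-time extinction from absorption and diffusion through an interpolation inequality is the energy method of \cite{ADS}, and the inequality we use is of Nash type \cite{Nash}. The compactness argument is of Aubin--Lions type \cite{Simon}. What we add is the use of the absorption created by the moving level in place of the iteration. We have not found this in the literature.

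\subsection{On some open problems}
Our constants degenerate as $q\to1$, so the argument does not cover $L^1$ data. It says nothing about the second question in \cite[Section 1.3]{GMP}, on the long-time behaviour of small solutions. We also do not revisit the results of \cite{GMP} on blow-up in infinite time and on weighted Euclidean equations.

\subsection{Organization of the paper}
Section \ref{statements} contains the statement. The energy inequality is proved in Section \ref{aux}, and the two estimates are deduced from it in Section \ref{estimates}. In Section \ref{proofs} we pass to the limit.

\section{Preliminaries and statement of the main result}\label{statements}

As in \cite{GMP}, solutions are understood in the sense of distributions.

\begin{definition}\label{def}
A nonnegative function $u\in L^m_{\rm loc}(M\times[0,T])$ is a solution to \eqref{problem} in $[0,T)$ if
\begin{equation}\label{weak}
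\int_0^T\!\!\int_M\big(u\,\varphi_t+u^m\Delta\varphi+u^p\varphi\big)\,d\mu\,dt+\int_Mu_0\,\varphi(\cdot,0)\,d\mu=0
\end{equation}
for every $\varphi\in C_c^\infty(M\times[0,T])$ with $\varphi(\cdot,T)=0$.
\end{definition}

\begin{theorem}\label{main}
Assume \eqref{P}, \eqref{S} and $1<p<m$. Let $u_0\ge0$ belong to $L^q(M)$ for at least one $q\in(1,\infty)$. Then there is a function $u$ which solves \eqref{problem} in $[0,T)$ for every $T>0$ and has the following property. For every $q\in(1,\infty)$ such that $u_0\in L^q(M)$, and for every $t>0$,
\begin{align}
\|u(t)\|_q&\le e^{Ct}\|u_0\|_q,\label{Lq}\\
\|u(t)\|_\infty&\le\Gamma e^{Ct}\left\{\|u_0\|_q^{\frac{2q}{2q+N(m-p)}}+\frac{\|u_0\|_q^{\frac{2q}{2q+N(m-1)}}}{t^{\frac N{2q+N(m-1)}}}\right\},\label{smoothing}
\end{align}
where $C,\Gamma>0$ depend only on $q,m,p,N,C_P,C_S$. In particular, $u\in L^\infty(M\times(\tau,T))$ whenever $0<\tau<T$.
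\end{theorem}

If $u_0\in L^m(M)$, then \eqref{Lq} with $q=m$ gives $u\in L^m(M\times(0,T))$, as required in \cite[Definition 2.1]{GMP}. Moreover, \eqref{smoothing} with $q=m$ is the smoothing estimate of \cite{GMP}. Hence Theorem \ref{main} contains \cite[Theorem 2.2]{GMP}.

\section{Auxiliary results for nondegenerate problems}\label{aux}

Let $\Omega\Subset M$ be a smooth domain, $\varepsilon>0$ and $0\le g\in C_c^\infty(\Omega)$. Consider
\begin{equation}\label{approx}
\begin{cases}
u_t=\Delta(u+\varepsilon)^m+\min\{u^p,1/\varepsilon\}&\text{in }\Omega\times(0,\infty),\\
u=0&\text{in }\partial\Omega\times(0,\infty),\\
u=g&\text{in }\Omega\times\{0\}.
\end{cases}
\end{equation}
We quote one fact from the classical theory of uniformly parabolic equations. Let $\Phi\in C^\infty(\mathbb R)$ have $\Phi'$ between two positive constants, and let $f$ be bounded and Lipschitz with $f(0)=0$. Then $u_t=\Delta\Phi(u)+f(u)$, with the boundary and initial conditions of \eqref{approx}, has a unique solution in $C^{2,1}(\overline\Omega\times[0,T])$. See \cite[Chapter V, Theorem 6.1]{LSU}, whose proof applies on $\overline\Omega$ by means of finitely many charts.

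Take $f(u)=\min\{u_+^p,1/\varepsilon\}$, and choose $\Phi$ equal to $(u+\varepsilon)^m$ on $[0,\|g\|_\infty+T/\varepsilon]$. The maximum principle confines $u$ to this interval. Hence \eqref{approx} has a global nonnegative classical solution, which we denote by $u$ in this section and the next.

Fix $q\in(1,\infty)$ and set
\begin{equation}\label{constants}
r=m+q-1,\qquad b=\frac{2m(q-1)}{r^2},\qquad C=\sup_{x>0}\big(2^px^{p-1}-bC_P^2\,x^{m-1}\big).
\end{equation}
Since $1<p<m$, we have $0<C<\infty$.

\begin{lemma}\label{energy}
Let $k=k(s)\ge0$ be a $C^1$ function on a time interval, let $v=(u(\cdot,s)-k(s))_+$, and put
\[
y(s)=\int_\Omega v^q\,d\mu,\qquad I(s)=\int_\Omega v^{q-1}\,d\mu,\qquad D(s)=\int_\Omega|\nabla v^{r/2}|^2\,d\mu.
\]
Then $v^{r/2}\in H_0^1(\Omega)$ at each time, and
\begin{equation}\label{key}
\frac1q\,y'+bD+\big(k'-2^pk^p\big)I\le Cy.
\end{equation}
\end{lemma}

\begin{proof}
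The function $x\mapsto x_+^q$ is $C^1$, so $y$ is $C^1$, and by \eqref{approx}
\begin{equation}\label{deriv}
\frac1q\,y'+k'I\le\int_\Omega v^{q-1}\Delta(u+\varepsilon)^m\,d\mu+\int_\Omega v^{q-1}u^p\,d\mu.
\end{equation}
For $0<\delta\le\varepsilon$, the function $\psi_\delta=(v+\delta)^{q-1}-\delta^{q-1}$ is Lipschitz and vanishes on $\partial\Omega$. Since $u+\varepsilon\ge v+\delta$,
\[
\int_\Omega\psi_\delta\,\Delta(u+\varepsilon)^m\,d\mu
=-m(q-1)\int_\Omega(u+\varepsilon)^{m-1}(v+\delta)^{q-2}|\nabla v|^2\,d\mu
\le-2b\int_\Omega|\nabla(v+\delta)^{r/2}|^2\,d\mu.
\]
As $\delta\to0$, the functions $(v+\delta)^{r/2}-\delta^{r/2}$ therefore stay bounded in $H^1_0(\Omega)$, and they converge uniformly to $v^{r/2}$. By weak lower semicontinuity, $v^{r/2}\in H_0^1(\Omega)$ and the first integral in \eqref{deriv} is at most $-2bD$.

Next, $u\le k+v$ and the definition of $C$ give
\[
u^p\le2^pk^p+2^pv^p\le2^pk^p+bC_P^2\,v^m+Cv.
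\]
By \eqref{P} applied to $v^{r/2}$, we have $C_P^2\int_\Omega v^r\,d\mu\le D$. Hence the second integral in \eqref{deriv} is at most $2^pk^pI+bD+Cy$, and \eqref{key} follows.
\end{proof}

\section{$L^q$ and smoothing estimates}\label{estimates}

Both estimates come from \eqref{key}, and their constants do not depend on $\Omega$, $\varepsilon$ or $g$.

\begin{lemma}\label{lemmaLq}
For every $t>0$,
\begin{equation}\label{Lqapprox}
\|u(t)\|_q^q+qb\int_0^t\|\nabla u^{r/2}(s)\|_2^2\,ds\le e^{qCt}\|g\|_q^q.
\end{equation}
\end{lemma}

\begin{proof}
Take $k=0$ in \eqref{key}, multiply by $qe^{qC(t-s)}$ and integrate over $s\in(0,t)$.
\end{proof}

\begin{proposition}\label{propsmooth}
The solution of \eqref{approx} satisfies \eqref{smoothing} for every $t>0$, with $g$ in place of $u_0$.
\end{proposition}

\begin{proof}
Set $\sigma=2q+N(m-1)$ and $A=e^{Ct}\|g\|_q$. We may assume $u(t)\not\equiv0$. Fix any $K$ with $0<K<\|u(t)\|_\infty$, and let the level rise from $0$ to $K$ as follows:
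\[
h=\min\big\{t,\;2^{-p-1}K^{1-p}\big\},\qquad k(s)=\frac Kh\,(s-t+h)\quad\text{for } s\in[t-h,t].
\]
Then $k'=K/h$ and $2^pk^p\le2^pK^p\le K/(2h)$, so \eqref{key} gives
\begin{equation}\label{E}
\frac1q\,y'+E\le Cy,\qquad\text{where } E=bD+\frac K{2h}\,I.
\end{equation}
Since $\sigma(q-1)+Nr=(\sigma+N-2)\,q$, H\"older's inequality and \eqref{S} yield
\[
y^{\sigma+N-2}\le I^\sigma\Big(\int_\Omega v^{\frac{Nr}{N-2}}\,d\mu\Big)^{N-2}
\le I^\sigma\Big(\frac D{C_S^2}\Big)^N
\le\Big(\frac{2h}K\Big)^\sigma\frac{E^{\sigma+N}}{(bC_S^2)^N}.
\]
In other words,
\[
E\ge\Lambda y^{1-\theta},\qquad\text{where }\ \theta=\frac2{\sigma+N},\quad\Lambda^{\sigma+N}=(bC_S^2)^N\Big(\frac K{2h}\Big)^\sigma.
\]
Put $z(s)=e^{qC(t-s)}y(s)$. As $e^{qC(t-s)}\ge1$, inequality \eqref{E} implies
\[
z'\le-q\Lambda z^{1-\theta}\qquad\text{on }[t-h,t].
\]
Because $k(t)=K<\|u(t)\|_\infty$, we have $z(t)>0$. So the nonincreasing function $z$ is positive on the whole interval, and $(z^\theta)'\le-q\theta\Lambda$ there. Because $k(t-h)=0$, Lemma \ref{lemmaLq} gives $z(t-h)\le A^q$. Integrating, we get $q\theta\Lambda h\le A^{q\theta}$. Raised to the power $\sigma+N$, this reads
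\[
K^\sigma h^N\le c\,A^{2q},\qquad c=2^\sigma(q\theta)^{-\sigma-N}(bC_S^2)^{-N}.
\]
According to which of its two values $h$ takes,
\[
\text{either}\qquad K^{2q+N(m-1)}\le c\,A^{2q}\,t^{-N}\qquad\text{or}\qquad K^{2q+N(m-p)}\le2^{N(p+1)}c\,A^{2q}.
\]
In both cases $K$ is at most the right-hand side of \eqref{smoothing}, with $g$ in place of $u_0$ and a suitable $\Gamma$, since the two exponents of $K$ exceed $2q$. Now let $K\uparrow\|u(t)\|_\infty$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofs}

Call $q\in(1,\infty)$ \emph{admissible} if $u_0\in L^q(M)$. Let $B_n$ be the geodesic ball of radius $n$ about a fixed point, and let $w_n=\min\{u_0,n\}\mathbf 1_{B_n}$. Choose $0\le g_n\in C_c^\infty(M)$ with $\|g_n-w_n\|_1+\|g_n-w_n\|_n\le1/n$. By interpolation and dominated convergence, $g_n\to u_0$ in $L^q(M)$ for every admissible $q$.

Choose smooth domains $\Omega_n\Subset M$ containing $B_n\cup\operatorname{supp}g_n$. Let $u_n$ solve \eqref{approx} with $(\Omega,\varepsilon,g)=(\Omega_n,1/n,g_n)$, and extend it by zero outside $\Omega_n$. Fix one admissible $q$, and recall that $r=m+q-1>m$. By \eqref{Lqapprox} and \eqref{P}, for every $T>0$ there is $C_T$, independent of $n$, such that
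\begin{equation}\label{bounds}
\sup_{0\le t\le T}\|u_n(t)\|_q+\int_0^T\|u_n^{r/2}(t)\|_{H^1(M)}^2\,dt\le C_T.
\end{equation}
In particular, $(u_n)$ is bounded in $L^r(M\times(0,T))$.

\smallskip
\emph{The limit and its estimates.} For $\varphi\in C_c^\infty(M)$ and large $n$,
\[
\frac d{dt}\int_Mu_n\varphi\,d\mu=\int_M\Big[\big(u_n+\tfrac1n\big)^m\Delta\varphi+\min\{u_n^p,n\}\,\varphi\Big]d\mu.
\]
The right-hand side is bounded in $L^{r/m}(0,T)$, so the functions $t\mapsto\int_Mu_n\varphi\,d\mu$ are equicontinuous. By \eqref{bounds}, the Arzel\`a--Ascoli theorem and a diagonal argument, a subsequence satisfies
\[
u_n(t)\rightharpoonup u(t)\quad\text{in }L^q(M)\qquad\text{for every }t\ge0.
\]
The limit $u$ is nonnegative and weakly continuous in $t$, so it has a jointly measurable representative. The norms $\|\cdot\|_\ell$, $1<\ell\le\infty$, are lower semicontinuous under convergence in distributions. Hence Lemma \ref{lemmaLq} and Proposition \ref{propsmooth} give \eqref{Lq} and \eqref{smoothing} for every $t>0$ and every admissible exponent.

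\smallskip
\emph{The equation.} Fix a ball $B$ and $T,L>0$. Put
\[
e_n(t)=\|u_n(t)-u(t)\|_{L^1(B)},\qquad G_n=\big\{t\in(0,T):\ \|u_n^{r/2}(t)\|_{H^1(M)}^2\le L\big\}.
\]
By \eqref{bounds}, $e_n\le c'$ on $(0,T)$ for some $c'$ independent of $n$ and $L$, and $(0,T)\setminus G_n$ has measure at most $C_T/L$.

For fixed $t$, Rellich's theorem shows that the functions $u_n^{r/2}(t)$, for those $n$ with $t\in G_n$, form a precompact set in $L^2(B)$. The corresponding $u_n(t)$ are then precompact in $L^1(B)$, and their only possible limit is $u(t)$. Thus $e_n(t)\mathbf 1_{G_n}(t)\to0$ for every $t$, and dominated convergence gives
\[
\limsup_{n\to\infty}\int_0^Te_n(t)\,dt\le\frac{c'\,C_T}L.
\]
As $L$ is arbitrary, $u_n\to u$ in $L^1(B\times(0,T))$. The bound in $L^r$, with $r>m$, improves this to convergence in $L^m(B\times(0,T))$. Since $p<m$, it follows that
\[
\big(u_n+\tfrac1n\big)^m\to u^m,\qquad\min\{u_n^p,n\}\to u^p\qquad\text{in }L^1(B\times(0,T)).
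\]
Finally, multiply the equation for $u_n$ by a test function as in Definition \ref{def}, integrate by parts and let $n\to\infty$. This gives \eqref{weak} and completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{ADS} S. N. Antontsev, J. I. D\'iaz, S. Shmarev, \emph{Energy Methods for Free Boundary Problems}, Birkh\"auser, Boston, 2002.

\bibitem{BE} M. Bonforte, J. Endal, \emph{Nonlocal nonlinear diffusion equations. Smoothing effects, Green functions, and functional inequalities}, J. Funct. Anal. 284 (2023); arXiv:2205.06850.

\bibitem{BG} M. Bonforte, G. Grillo, \emph{Asymptotics of the porous media equation via Sobolev inequalities}, J. Funct. Anal. 225 (2005), 33--62.

\bibitem{CN} S. Ciani, K. Nakamura, \emph{Nonlocal parabolic De Giorgi classes}, arXiv:2508.16247.

\bibitem{GMP} G. Grillo, G. Meglioli, F. Punzo, \emph{Smoothing effects and infinite time blowup for reaction-diffusion equations: an approach via Sobolev and Poincar\'e inequalities}, J. Math. Pures Appl. 151 (2021), 99--131; arXiv:2006.10354. Numbering refers to the arXiv version.

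\bibitem{GMP2} G. Grillo, G. Meglioli, F. Punzo, \emph{Global existence of solutions and smoothing effects for classes of reaction-diffusion equations on manifolds}, J. Evol. Equ. 21 (2021); arXiv:2012.02084.

\bibitem{GMP3} G. Grillo, G. Meglioli, F. Punzo, \emph{Global existence for reaction-diffusion evolution equations driven by the $p$-Laplacian on manifolds}, Math. Eng. 5 (2023); arXiv:2210.16221.

\bibitem{GMuP} G. Grillo, M. Muratori, F. Punzo, \emph{Blow-up and global existence for the porous medium equation with reaction on a class of Cartan--Hadamard manifolds}, J. Differential Equations 266 (2019); arXiv:1804.02078.

\bibitem{KW} M. Kassmann, M. Weidner, \emph{The parabolic Harnack inequality for nonlocal equations}, Duke Math. J. 173 (2024); arXiv:2303.05975.

\bibitem{LSU} O. A. Lady\v zenskaja, V. A. Solonnikov, N. N. Ural'ceva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, Transl. Math. Monogr. 23, Amer. Math. Soc., Providence, 1968.

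\bibitem{MOP} G. Meglioli, F. Oliva, F. Petitta, \emph{Global existence for a Leibenson type equation with reaction on Riemannian manifolds}, arXiv:2505.08304.

\bibitem{Nash} J. Nash, \emph{Continuity of solutions of parabolic and elliptic equations}, Amer. J. Math. 80 (1958), 931--954.

\bibitem{Sacks} P. E. Sacks, \emph{Global behavior for a class of nonlinear evolution equations}, SIAM J. Math. Anal. 16 (1985), 233--250.

\bibitem{SGKM} A. A. Samarskii, V. A. Galaktionov, S. P. Kurdyumov, A. P. Mikhailov, \emph{Blow-up in Quasilinear Parabolic Equations}, de Gruyter, Berlin, 1995.

\bibitem{Simon} J. Simon, \emph{Compact sets in the space $L^p(0,T;B)$}, Ann. Mat. Pura Appl. 146 (1987), 65--96.

\end{thebibliography}

\end{document}
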